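\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ham}{Ham}

\title{Deep Nonparametric Regression on Approximate Manifolds:\\
Minimax Error Bounds with Optimal Prefactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

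\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of a $\beta$-H\"older function of a $d$-dimensional
predictor that lies within distance $\rho$ of an $m$-dimensional manifold.
Jiao, Shen, Lin and Huang asked for the optimal rate in this model and for the
best dependence of the prefactor on $d$. We answer both questions up to
logarithmic factors. For every $\beta>0$ and every $\rho\in[0,1]$, we determine
the minimax prediction error jointly in $n$, $d$, $\rho$ and the size of the
manifold, once the sample size $n$ exceeds a fixed power of $d$. Least squares
over fully connected ReLU networks attains it. For thin neighborhoods the error
is $d^{\kappa/(2\beta+m)}n^{-2\beta/(2\beta+m)}$, where
$\kappa=\sum_{1\le j<\beta}\max\{m,2(\beta-j)\}$, and we find the thickness at
which this formula stops being valid. The results rest on matching upper and
lower bounds for network approximation, with constants that do not depend on $d$.
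\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)$ with
\begin{equation}\label{model}
Y=f_0(X)+\eta .
\end{equation}
Here $X\in[0,1]^d$ has distribution $\nu$, and the noise $\eta$ is centered and
independent of $X$. If $f_0$ is $\beta$-H\"older smooth, the best attainable
prediction error has order $n^{-2\beta/(2\beta+d)}$ \citep{stone}, which decays
very slowly when $d$ is large. If $X$ lies on a set of dimension $m<d$, neural
network estimators replace $d$ by $m$ in the exponent
\citep{schmidt,nakada,chen,kohler}. Two further matters decide whether such a
bound is informative. Data are seldom exactly on a low-dimensional set, and the
prefactor of the rate still depends on $d$.

\citet{jiao} took up both matters. For $X$ in a sufficiently thin
$\rho$-neighborhood of an $m$-dimensional manifold, their Theorem 6.1 gives the
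rate $n^{-2\beta/(2\beta+d_\delta)}$, with $d_\delta=O(m\log d)$ and a prefactor
polynomial in $d$. They closed with two questions: what is the optimal rate on an
approximate manifold, and what are the best prefactors? The results of
\citet{zhang} and \citet{naglerlanger} have since given the exponent
$2\beta/(2\beta+m)$ for thin neighborhoods. The network size of \citet{zhang}
carries a factor of at least $d^{m+2}$, and \citet{naglerlanger} do not track the
dependence on $d$. Neither paper has a lower bound in terms of $d$ or $\rho$.

This paper answers the two questions, up to powers of $\log n$. Let $s$ be the
largest integer strictly below $\beta$. For a manifold of bounded size, the
contributions can be summarized as follows.

\begin{enumerate}[(i)]
\item We define an explicit quantity $\Psi_n$ and prove that it is the minimax
prediction error, simultaneously in $n$, $d$ and $\rho$, whenever $n$ exceeds a
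fixed power of $d$. It is attained by least squares over fully connected ReLU
networks, either deep or wide (Theorems \ref{thm:upper} and \ref{thm:lower}). For
$\beta\le 1+m/2$,
\[
\Psi_n\asymp d^{\frac{sm}{2\beta+m}}\,n^{-\frac{2\beta}{2\beta+m}}
+d^{s}\Big(\frac{\rho^{\,d-m}}{n}\Big)^{\frac{2\beta}{2\beta+d}} .
\]

\item For every $\beta>0$, the best prefactor of the intrinsic rate
$n^{-2\beta/(2\beta+m)}$ is $d^{\kappa/(2\beta+m)}$, where
\begin{equation}\label{kappa}
\kappa=\sum_{j=1}^{s}\max\{m,\,2(\beta-j)\}.
\end{equation}
An approximate manifold is as easy as an exact one if and only if $\rho$ is at
most of order $(nd^{\kappa/m})^{-1/(2\beta+m)}$ (Corollary \ref{cor:explicit}).

\item We determine the error with which ReLU networks of given width and depth
approximate H\"older functions on approximate manifolds, including its
dependence on $d$ (Theorems \ref{thm:apx} and \ref{thm:apxlower}). The constant
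in the upper bound depends on $\beta$ alone.
\end{enumerate}

Section \ref{sec:prelim} sets up the problem. Section \ref{sec:basic} treats the
stochastic and approximation errors, and Section \ref{sec:upper} combines them.
Section \ref{sec:lower} gives the lower bounds, and Section \ref{sec:curse} makes
the rates explicit. Sections \ref{sec:related} and \ref{sec:concl} contain a
comparison with earlier work and closing remarks. Proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $[d]=\{1,\dots,d\}$, and $|\alpha|$
for the order of a multi-index $\alpha$. Throughout, $n\ge3$.

\subsection{Least squares estimation with ReLU networks}

Let $\sigma(t)=\max\{t,0\}$, applied coordinatewise. A ReLU network of depth
$\cD$ is a map
$A_{\cD}\circ\sigma\circ A_{\cD-1}\circ\cdots\circ\sigma\circ A_0$ with affine
$A_i$. Its width is the largest dimension of a hidden layer. Let
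$\cF_{\cW,\cD,\cB}$ consist of the networks $\R^d\to\R$ of width at most $\cW$
and depth at most $\cD$ that are bounded in absolute value by $\cB$. When
$\cW\ge d$, this architecture has $\cS=O(\cW^2\cD)$ parameters. We study
\begin{equation}\label{erm}
\hat f_n\in\arg\min_{f\in\cF_{\cW,\cD,\cB}}\sum_{i=1}^n\{Y_i-f(X_i)\}^2
\end{equation}
through its prediction error $\E\|\hat f_n-f_0\|_{L^2(\nu)}^2$.

Write $\beta=s+r$ with $s\in\{0,1,\dots\}$ and $r\in(0,1]$. As in \citet{jiao},
$\cH^\beta(B_0)$ is the class of functions $f$ on $[0,1]^d$ such that
\[
\|\partial^\alpha f\|_\infty\le B_0\quad(|\alpha|\le s),\qquad
|\partial^\alpha f(x)-\partial^\alpha f(y)|\le B_0\|x-y\|^r\quad(|\alpha|=s).
\]

\begin{assumption}\label{A1}
$\E\exp(\sigma_Y|Y|)\le2$ for some $\sigma_Y>0$.
\end{assumption}

\begin{assumption}\label{A2}
$f_0\in\cH^\beta(B_0)$ and $\cB\ge B_0\vee1$.
\end{assumption}

\subsection{Approximate manifolds}

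Fix an integer $1\le m<d$ and numbers $R\ge1$ and $\rho\in[0,1]$.

\begin{assumption}\label{A3}
There is a compact set $\cM\subset[0,1]^d$ that, for each $0<t\le R$, is covered
by at most $(R/t)^m$ closed balls of radius $t$, and $\nu$ is supported on
$\cM_\rho=\{x\in[0,1]^d:\dist(x,\cM)\le\rho\}$.
\end{assumption}

Every compact $m$-dimensional submanifold meets the covering condition for some
$R$, which measures its size. So Assumption \ref{A3} contains the approximate
manifold assumption of \citet{jiao}, and $\rho=0$ gives exact manifolds. No
density is required of $\nu$.

For $K>0$ put
\[
h(K)=\max\Big\{\Big(\frac{R^m}{K}\Big)^{1/m},
\Big(\frac{R^m\rho^{\,d-m}}{K}\Big)^{1/d}\Big\},\qquad h_i=h(K/d^{\,i}).
\]
All our bounds are expressed through
\begin{equation}\label{defE}
\cE(K)=\max_{0\le j\le s}\cE_j(K),\qquad
\cE_j(K)=d^{(s-j)/2}\,h_0h_1\cdots h_{j-1}\,h_j^{\beta-j}.
\end{equation}
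In particular $\cE_0(K)=d^{s/2}h(K)^\beta$. One may think of $K$ as a budget of
stored numbers. Then $h_i$ is the finest resolution at which the budget pays for
all partial derivatives of order $i$. We also set
\[
J=\#\{1\le j\le s:\beta-j>m/2\},\qquad K_*=R^md^{\,sm/(2\beta)} .
\]
Note that $J=0$ exactly when $\beta\le1+m/2$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item Under Assumption \ref{A3}, for each $K\ge1$ there is a set
$Z\subset\cM_\rho$ with $|Z|\le K$ and $\dist(x,Z)\le12h(K)$ for all
$x\in\cM_\rho$.
\item The function $\log h(K)$ is convex in $\log K$. For $\theta\ge1$,
\[
h(\theta K)\le h(K)\le\theta^{1/m}h(\theta K),\qquad
\cE(\theta K)\le\cE(K)\le\theta^{\beta/m}\cE(\theta K).
\]
\item For $1\le j\le s$, $\cE_j(K)\le d^{(\beta-j)/m-1/2}\cE_{j-1}(K)$, with
equality if $RK^{-1/m}\ge\rho$. Consequently $\cE=\max_{j\le J}\cE_j$.
\end{enumerate}
\end{lemma}

\section{Basic error analysis}\label{sec:basic}

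\subsection{Stochastic error}

For the stochastic error we use a known oracle inequality.

\begin{lemma}[Lemma 3.2 of \citealp{jiao}]\label{lem:oracle}
Under Assumptions \ref{A1} and \ref{A2}, there is a constant $C$, depending only
on $\sigma_Y$, such that
\[
\E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le
C\cB^5(\log n)^5\,\frac{\cS\cD\log\cS}{n}
+2\inf_{f\in\cF_{\cW,\cD,\cB}}\|f-f_0\|^2_{L^2(\nu)} .
\]
\end{lemma}

The original statement assumes that $2n$ is at least the pseudo-dimension of the
class. That dimension is $O(\cS\cD\log\cS)$ \citep{bartlett19} and the left side
is at most $4\cB^2$, so the inequality also holds in the remaining case.

\subsection{Approximation error}

\begin{theorem}\label{thm:apx}
There is a constant $C_\beta\ge1$, depending only on $\beta$, with the following
property. Let Assumption \ref{A3} hold, let $N\ge d^{\,s\vee1}$ and $M\ge1$ be
integers, and put $\ell=\log_2(NM)$. For every $f\in\cH^\beta(B_0)$ there is a
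ReLU network $\phi$ of width at most $C_\beta N\ell^3$ and depth at most
$C_\beta(M+\ell)$ such that $\|\phi\|_\infty\le B_0$ and
\[
\|\phi-f\|_{L^2(\nu)}\le C_\beta B_0\,\ell^{1+3\beta/2}\,\cE(N^2M^2).
\]
\end{theorem}

The usual construction places a grid on the cube and stores one Taylor
polynomial per cell. It loses powers of $d$ in two places. A grid cell has
diameter $\sqrt d$ times its side, and a Taylor polynomial has about $d^s$
coefficients. Our proof avoids these losses in three steps.
\begin{enumerate}[(a)]
\item The input is located in a Euclidean net of $\cM_\rho$ by a random hash with
$O(\ell)$ bits. Random projections serve only this purpose, and $f$ is never
transported to the projected space. For this reason $m\log d$ does not enter the
exponent.
\item The local Taylor polynomial is written as a sum of increments along coarser
and coarser nets. At a net with $2^{-l}K$ points, only $O(2^l)$ randomly chosen
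monomials of each increment are kept.
\item The derivatives of order $i$ of the sampling error are cancelled on a net
with about $K/d^{\,i}$ points. This produces the product $h_0\cdots h_{j-1}$ in
(\ref{defE}).
\end{enumerate}

\section{Non-asymptotic error bounds}\label{sec:upper}

The function $\cE$ is continuous and decreases strictly from $\infty$ to $0$. Let
$K_n$ be the unique solution of $K=n\,\cE(K)^2$, and define
\[
\Psi_n=K_n/n=\cE(K_n)^2 .
\]

\begin{theorem}[Non-asymptotic error bound]\label{thm:upper}
Under model (\ref{model}), let Assumptions \ref{A1}--\ref{A3} hold. Take $N,M,\ell$
as in Theorem \ref{thm:apx}, $\cW=\lceil C_\beta N\ell^3\rceil$ and
$\cD=\lceil C_\beta(M+\ell)\rceil$. Put $a_0=14\vee(2+3\beta)$. The estimator
(\ref{erm}) satisfies
\[
\E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le
C\cB^5(\log n)^{a_0}\Big\{\frac{N^2M^2}{n}+\cE(N^2M^2)^2\Big\},
\]
where $C$ depends only on $\beta$ and $\sigma_Y$. In particular, if
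$K_n\le N^2M^2\le4(K_n\vee d^{\,2(s\vee1)})$, then
\begin{equation}\label{mainupper}
\E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le
5C\cB^5(\log n)^{a_0}\Big\{\Psi_n+\frac{d^{\,2(s\vee1)}}{n}\Big\}.
\end{equation}
\end{theorem}

The condition for (\ref{mainupper}) holds for the deep network with
$N=d^{\,s\vee1}$ and $M=\lceil\sqrt{K_n}/N\rceil$. It also holds for the wide
network with $M=1$ and $N=\lceil\sqrt{K_n}\,\rceil\vee d^{\,s\vee1}$. These
choices use the parameters $\beta,m,R,\rho$, but not the set $\cM$.

\section{Optimality of the error bounds}\label{sec:lower}

In this section $1\le R\le\sqrt d$, so the manifold may be as large as the
diameter of the cube. The constants $c>0$ depend only on $\beta$ and $m$.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $\eta\sim N(0,1)$. If $J\ge1$, assume $n\ge K_*d^{J(1+2\beta/m)}$. There are
a smooth compact $m$-dimensional submanifold $\cM$ and a distribution $\nu$
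satisfying Assumption \ref{A3} such that
\[
\inf_{\tilde f_n}\ \sup_{f_0\in\cH^\beta(1)}\E\|\tilde f_n-f_0\|^2_{L^2(\nu)}
\ge c\,(\log n)^{-2s-4}\,(\Psi_n\wedge1).
\]
The infimum is over all estimators, including those that know $\nu$. If $\rho>0$,
then $\nu$ can be taken absolutely continuous. If $J=0$, then $\cM$ can be taken
congruent to a dilate of one fixed manifold depending only on $m$, and its reach
is at least $cR/\sqrt{\log n}$.
\end{theorem}

\begin{corollary}[Minimax rate]\label{cor:minimax}
Let $\eta\sim N(0,1)$ and $B_0=\cB=1$. Suppose that $n\ge d^{\,b_0}$, where
$b_0=m+2(s\vee1)(1+2\beta/m)$. Then
\[
c\,(\log n)^{-2s-4}(\Psi_n\wedge1)\le
\inf_{\tilde f_n}\sup_{f_0,\nu}\E\|\tilde f_n-f_0\|^2_{L^2(\nu)}
\le C(\log n)^{a_0}(\Psi_n\wedge1),
\]
where the supremum is taken under Assumptions \ref{A2} and \ref{A3}, and $C$
depends only on $\beta$. The estimator in (\ref{mainupper}) attains the upper
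bound. If $\beta>1$ and $m\ge4\beta$, the condition $n\ge d^{\,b_0}$ can be dropped.
\end{corollary}

Theorem \ref{thm:apx} is optimal in the same sense.

\begin{theorem}[Approximation lower bound]\label{thm:apxlower}
Let $\cW\ge d$ and $\cD\ge1$. If $J\ge1$, assume $\cW^2\cD^2\ge K_*d^J$. There are
a distribution $\nu$ satisfying Assumption \ref{A3} and a function
$f\in\cH^\beta(1)$ such that every ReLU network $\phi$ of width $\cW$ and depth
$\cD$ has
\[
\|\phi-f\|_{L^2(\nu)}\ge
c\,\{\log(\cW\cD)\}^{-s-2-\beta}\,\{\cE(\cW^2\cD^2)\wedge1\}.
\]
\end{theorem}

Both lower bounds come from one interpolation result.

\begin{lemma}\label{lem:shatter}
Let $K\ge1$, and assume $K\ge K_*d^J$ if $J\ge1$. There are a smooth compact
$m$-dimensional submanifold $\cM$ meeting the covering condition of Assumption
\ref{A3} and a finite set $\cX\subset\cM_\rho\cap(0,1)^d$ with $|\cX|\ge cK$ for
which the following holds. For every $\omega\in\{-1,1\}^{\cX}$ there is a function
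$f_\omega\in\cH^\beta(1)$ with
\[
f_\omega(x)=\varepsilon\,\omega(x)\quad(x\in\cX),\qquad
\varepsilon=c\,(\log3K)^{-s-2}\{\cE(K)\wedge1\}.
\]
If $J=0$, then $\cM$ is congruent to a fixed manifold dilated by a factor of at
least $cR/\sqrt{\log 3K}$.
\end{lemma}

\section{Circumventing the curse of dimensionality}\label{sec:curse}

\subsection{Approximate manifolds}

With $\kappa$ as in (\ref{kappa}), let
\[
\Psi_n^0=d^{\frac{\kappa}{2\beta+m}}\Big(\frac{R^m}{n}\Big)^{\frac{2\beta}{2\beta+m}},
\qquad
\rho_n=\Big(\frac{R^m}{n\,d^{\kappa/m}}\Big)^{\frac1{2\beta+m}} .
\]

\begin{corollary}\label{cor:explicit}
\begin{enumerate}[(a)]
\item If $\rho\le\rho_n$, then $\Psi_n=\Psi_n^0$.
\item If $\rho>\rho_n$, then $\Psi_n\ge(\rho/\rho_n)^c\,\Psi_n^0$ for some
$c=c(\beta,m)>0$.
\item For every $\rho$, we have $\bar\Psi_n\le\Psi_n\le d^{\kappa/m-s}\,\bar\Psi_n$, where
\[
\bar\Psi_n=\max\Big\{
d^{\frac{sm}{2\beta+m}}\Big(\frac{R^m}{n}\Big)^{\frac{2\beta}{2\beta+m}},\
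d^{\frac{sd}{2\beta+d}}\Big(\frac{R^m\rho^{\,d-m}}{n}\Big)^{\frac{2\beta}{2\beta+d}}\Big\}.
\]
In particular, $\Psi_n=\bar\Psi_n$ if $\beta\le1+m/2$.
\end{enumerate}
\end{corollary}

Thus $\rho_n$ is the critical thickness. Below it, $d$ affects only the
prefactor. For fixed $d$ and $\rho>0$, no estimator improves on the exponent
$2\beta/(2\beta+d)$. In high dimensions the formula simplifies. If $d\ge\log n$
and $\beta\le1+m/2$, part (c) gives $\Psi_n\asymp\Psi_n^0+d^s\rho^{2\beta}$.

\subsection{Exact manifolds and low Minkowski dimension}

For $\rho=0$ the minimax error is $\Psi_n^0$, up to logarithmic factors and under
the conditions of Corollary \ref{cor:minimax}. The prefactor is free of $d$ for
$\beta\le1$. It equals $d^{sm/(2\beta+m)}$ for $\beta\le1+m/2$, and it is strictly
larger than this for smoother functions.

The proofs of Theorems \ref{thm:apx} and \ref{thm:upper} and of Corollary
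\ref{cor:explicit}(a) are valid for every real $m\in[1,d)$. A compact set of upper
Minkowski dimension $d^*<m$ satisfies the covering condition for some $R$. For
$1\le d^*<d$, the bound (\ref{mainupper}) therefore applies with $m$ arbitrarily
close to $d^*$. Theorem 6.3 of \citet{jiao} has a constant multiple of $d^*$ in
the exponent instead.

\section{Related works}\label{sec:related}

\subsection{Error bounds on approximate manifolds}

For fixed $d$, Theorem 6.1 of \citet{jiao} states the rate
$n^{-2\beta/(2\beta+d_\delta)}$ for $\rho$ up to order
$n^{-\beta/(2\beta+d_\delta)}$. If $\beta\ge1$ and $d_\delta>m$, Corollary
\ref{cor:explicit}(c) is smaller by a power of $n$ throughout this range, and it
also covers all larger $\rho$. If $\beta<1$ and $d/d_\delta$ is large, Theorem
\ref{thm:lower} shows that their range of $\rho$ has to be reduced. The reason is
that a displacement of size $\rho$ can change $f_0$ by $\rho^\beta$.

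\citet{zhang} and \citet{naglerlanger} are the closest later works. Both need a
covering bound at one scale only, so both yield the intrinsic exponent on thin
neighborhoods. That exponent is therefore not new here. What we add is the sharp
joint dependence on $d$, $\rho$ and $R$, with matching lower bounds. For accuracy
$\epsilon$, \citet{zhang} use sparse networks of depth $O(d)$ with
$O(d^{\,m+2+\lfloor\beta\rfloor}\epsilon^{-m/\beta})$ weights. Their coverings are
in the maximum norm, which corresponds to $R\asymp\sqrt d$. In that case, for small
$\epsilon$ and up to logarithms, Theorem \ref{thm:apx} with $M=1$ needs
$d^{\,m/2+\kappa/(2\beta)}\epsilon^{-m/\beta}$ weights. This power of $d$ is always
smaller, and it is below $d^m$ when $J=0$. For fixed $d$, the approximation theorem
of \citet{naglerlanger} has smaller logarithmic factors than ours, holds in the
uniform norm, and controls the weights.

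\subsection{Prefactors}

Theorem 6.2 of \citet{jiao} states a prefactor linear in $d$ on exact manifolds.
This cannot hold for the class $\cH^\beta(1)$ in general. Take $\beta=3$, $m=7$,
$R=1$, $\rho=0$ and $n=\lceil d^{\,b_0}\rceil$. Theorem \ref{thm:lower} then forces
the prefactor $d^{14/13}$, up to logarithms, on a manifold of reach at least
$c/\sqrt{\log n}$. The discrepancy comes from the H\"older constant of $f_0$ in a
chart. It is taken there to be of order $d^{1/2}$, whereas along a diagonal of the
cube it can be of order $d^{s/2}$.

On the full cube, \citet{nagler} obtains the optimal approximation rate with
constants polynomial in $d$, and the regression rate without logarithms.
\citet{krieg} finds the sharp dependence on $d$ for uniform recovery on the cube
from noiseless values, when the smoothness is an even integer. We know of no
earlier result that identifies the power of $d$ under a manifold assumption.

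\subsection{Origin of the tools}

Several ingredients of the proofs are borrowed. The hash in Lemma \ref{lem:hash}
and the Fourier computation of its collision probability are those of
\citet{boufounos}. We use it as a locality sensitive hash \citep{indyk}; see
\citet{dikkala} for another link between such hashes and networks. Lemma
\ref{lem:table} is a vector-valued form of bit extraction \citep{bartlett98,lu}.
Memorization was used on low-dimensional sets by \citet{naglerlanger}, and medians
of networks by \citet{lu} and \citet{siegel}. Encoding increments of Taylor
coefficients goes back to \citet{kolmogorov}. The sampling of monomials is Maurey's
method \citep{pisier}, and the cancellation step is a multivariate
Abel--Goncharov interpolation \citep[see][]{davis}. The cutoff in Lemma
\ref{lem:cut} is modelled on the smooth maximum, as used by \citet{cck}. The new
elements are the combination of sampling and cancellation across scales that yields
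(\ref{defE}), and the configurations showing that its terms cannot be improved.

\section{Conclusions}\label{sec:concl}

Up to logarithmic factors, we have identified the minimax prediction error on
approximate manifolds together with its prefactor, and shown that least squares
over fully connected ReLU networks attains it.

Some questions remain. The logarithmic factors in the upper and lower bounds do not
match, and the constant in the lower bound depends on $m$. Except when $\beta>1$
and $m\ge4\beta$, we prove sharpness only for $n$ above a power of $d$. The lower
bounds concern the least favorable design allowed by Assumption \ref{A3}. For
$\beta>1+m/2$, the least favorable manifolds that we construct have many small
components, and a bound on the reach might lower the prefactor in that range. For
$\beta\le1+m/2$, Theorem \ref{thm:lower} already uses manifolds whose reach is
within a logarithmic factor of $R$.

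\appendix
\section{Proofs}

In Sections \ref{pf:apx} and \ref{pf:upper}, $C$ denotes constants depending only
on $\beta$. From Section \ref{pf:shatter} on, the constants $c$ and $C$ of this
appendix may also depend on $m$.

\subsection{Proof of Lemma \ref{lem:basic}}

Put $t=RK^{-1/m}$. Then $h(K)=\max\{t,\,t^{m/d}\rho^{1-m/d}\}$, and the first term
is the maximum exactly when $t\ge\rho$.

(a) If $t\ge\rho$, then $\cM_\rho$ is covered by at most $K$ balls of radius
$2t=2h(K)$. If $t<\rho$, it is covered by at most $(R/\rho)^m$ balls of radius
$2\rho$, and $h(K)\le\rho$. By the volume bound, a ball of radius $2\rho$ is covered
by at most $(6\rho/u)^d$ balls of radius $u$, for any $u\le6\rho$. Taking $u=6h(K)$
gives at most $(R/\rho)^m(\rho/h(K))^d=K$ balls in total. In both cases, choose one
point of $\cM_\rho$ from each ball that meets it.

(b) The function $\log h$ is a maximum of affine functions of $\log K$ with slopes
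in $[-1/m,0)$. Each $\cE_j$ is homogeneous of degree $\beta$ in $(h_0,\dots,h_j)$.

(c) We have $\cE_j/\cE_{j-1}=d^{-1/2}(h_j/h_{j-1})^{\beta-j}$. Moreover
$h_j/h_{j-1}\le d^{1/m}$, with equality if $t\ge\rho$. \qed

\subsection{Proof of Theorem \ref{thm:apx}}\label{pf:apx}

By scaling we may take $B_0=1$. Put $K=N^2M^2$, $p=\lceil\log_2d\rceil$ and $L=sp$.
Since $d\ge2$, we have $2^L\le(2d)^s\le\min\{K,2^sN\}$, $d\le K$ and $L\le C\ell$.
For $a\in[d]^i$ write $\partial_a=\partial_{a_1}\cdots\partial_{a_i}$ and
$y_a=y_{a_1}\cdots y_{a_i}$. Let $T_z$ be the Taylor polynomial of $f$ of degree $s$
at $z$. Taylor's formula and the inequality $\|v\|_1\le\sqrt d\,\|v\|$ give
\begin{equation}\label{taylor}
|\partial_a(f-T_z)(x)|\le d^{(s-i)/2}\|x-z\|^{\beta-i},
\qquad a\in[d]^i,\ 0\le i\le s,\ x,z\in[0,1]^d .
\end{equation}

\medskip\noindent\textbf{Step 1: A hierarchy of nets.}
For $0\le l\le L$ let $t_l=h(2^{-l}K)$, so that $t_l\le t_{l+1}\le2t_l$. Lemma
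\ref{lem:basic}(a) gives a $12t_l$-net $Z_l\subset\cM_\rho$ with $|Z_l|\le2^{-l}K$.
For $l<L$, assign to each point of $Z_l$ a nearest point of $Z_{l+1}$. Each
$z_0\in Z_0$ then has a chain $z_0,z_1,\dots,z_L$, in which $z_l$ determines all
later points. We have
\[
T_{z_0}=T_{z_L}+\sum_{l<L}\Delta_l,\qquad \Delta_l=T_{z_l}-T_{z_{l+1}} .
\]
Since $\partial_a\Delta_l(z_l)=\partial_a(f-T_{z_{l+1}})(z_l)$ and
$\|z_l-z_{l+1}\|\le24t_l$, inequality (\ref{taylor}) yields
\begin{equation}\label{coef}
|\partial_a\Delta_l(z_l)|\le Cd^{(s-i)/2}t_l^{\beta-i},\qquad a\in[d]^i,\ i\le s.
\end{equation}
In the estimates of Steps 2 and 3, we fix $\lambda\ge1$, $z_0\in Z_0$ and
$x\in[0,1]^d$ with $\|x-z_0\|\le\lambda t_0$. Then
$\|x-z_l\|\le\tau_l:=(\lambda+12L)t_l$ for all $l$. The polynomials constructed
below do not depend on $x$ or $\lambda$. If $s=0$, all sums over $l<L$ are empty.

\medskip\noindent\textbf{Step 2: Sampling the monomials.}
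For each $l<L$ and $0\le i\le s$, draw a list $A_{l,i}$ of $2^l$ uniform elements of
$[d]^i$. All draws are independent, and the same lists are used for all points of
$Z_l$. Define
\[
\tilde\Delta_l(y)=\sum_{i=0}^s\frac{d^{\,i}}{i!\,2^l}
\sum_{a\in A_{l,i}}\partial_a\Delta_l(z_l)\,(y-z_l)_a ,
\]
so that $\E\tilde\Delta_l=\Delta_l$.

Let $1\le j\le s$, and consider the functional $\Phi(g)=D^jg(\xi)[v_0,\dots,v_{j-1}]$,
where $\xi,v_0,\dots,v_{j-1}$ are deterministic and $\|\xi-z_l\|\le2\tau_l$. The array
$\big(\Phi((\cdot-z_l)_a)\big)_{a\in[d]^i}$ vanishes for $i<j$. For $i\ge j$ it is a
sum of $i!/(i-j)!$ tensor products, each formed from $v_0,\dots,v_{j-1}$ and $i-j$
copies of $\xi-z_l$. Its Euclidean norm is therefore at most
$i!\,(2\tau_l)^{i-j}\prod_k\|v_k\|$. By independence and (\ref{coef}),
\begin{equation}\label{var}
\E\,\Phi(\Delta_l-\tilde\Delta_l)^2
\le C\sum_{i=j}^s\frac{d^{\,i}}{2^l}\,d^{\,s-i}t_l^{2(\beta-i)}\tau_l^{2(i-j)}
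\prod_{k<j}\|v_k\|^2
\le C\,\frac{d^{\,s}}{2^l}\,\tau_l^{2(\beta-j)}\prod_{k<j}\|v_k\|^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: Cancelling the low-order derivatives.}
Fix $l<L$, and let $j\in\{1,\dots,s\}$ satisfy $(j-1)p\le l<jp$. Start from
$Q_{l,j}=\Delta_l-\tilde\Delta_l$. For $i=j-1,\dots,0$ put
\[
G_{l,i}(y)=\frac1{i!}\sum_{a\in[d]^i}\partial_aQ_{l,i+1}(z_{ip})\,(y-z_{ip})_a,
\qquad Q_{l,i}=Q_{l,i+1}-G_{l,i}.
\]
The polynomial $G_{l,i}$ has degree at most $i$. Because $ip\le l$, it depends on the
chain only through $z_{ip}$. By construction,
\[
D^iQ_{l,0}(z_{ip})=0\quad(0\le i<j),\qquad D^jQ_{l,0}=D^j(\Delta_l-\tilde\Delta_l).
\]
For $u=(u_0,\dots,u_{j-1})\in[0,1]^j$ let $x^{(0)}=x$, $v_i=x^{(i)}-z_{ip}$ and
$x^{(i+1)}=z_{ip}+u_iv_i$. Applying the fundamental theorem of calculus $j$ times gives
\[
Q_{l,0}(x)=\int_{[0,1]^j}D^j(\Delta_l-\tilde\Delta_l)(x^{(j)})[v_0,\dots,v_{j-1}]\,du .
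\]
The point $x^{(i)}$ lies in the convex hull of $x,z_0,z_p,\dots,z_{(i-1)p}$. Hence
$\|v_i\|\le2\tau_{ip}$ and $\|x^{(j)}-z_l\|\le2\tau_l$. Minkowski's inequality and
(\ref{var}) give
\[
\{\E\,Q_{l,0}(x)^2\}^{1/2}\le
C(\lambda+L)^\beta\cdot d^{s/2}\,2^{-l/2}\,t_l^{\beta-j}\prod_{i<j}t_{ip}.
\]
By Lemma \ref{lem:basic}(b), $2^{-l/2}t_l^{\beta-j}$ is log-convex in $l$. On
$[(j-1)p,jp]$ it is thus largest at an endpoint. Since $2^p\ge d$ and
$t_{ip}\le2^ih_i$, the expression after the dot is at most $C\cE_{j-1}(K)$ at
$l=(j-1)p$ and at most $C\cE_j(K)$ at $l=jp$. So it is at most $C\cE(K)$.

We now group the terms by level. Let $P_{L,z_L}=T_{z_L}$. For $l<L$, let
$P_{l,z_l}=\tilde\Delta_l$ if $p$ does not divide $l$, and let
$P_{l,z_l}=\tilde\Delta_l+\sum_{l\le l'<L}G_{l',i}$ if $l=ip$. Then
$T_{z_0}-\sum_lP_{l,z_l}=\sum_{l<L}Q_{l,0}$. Also
$|f(x)-T_{z_0}(x)|\le\lambda^\beta\cE_0(K)$ by (\ref{taylor}). Therefore
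\begin{equation}\label{poly}
\Big\{\E\Big|f(x)-\sum_{l=0}^LP_{l,z_l}(x)\Big|^2\Big\}^{1/2}
\le C(L+1)(\lambda+L)^\beta\,\cE(K).
\end{equation}

Each $(y-z)_a$ expands into at most $2^s$ monomials in $y$, which do not depend on
$z$. There are at most $(i+1)2^{ip}$ monomials of degree at most $i$. Hence, for each
outcome of the draws, there is a set $I_l$ of at most $C2^l$ monomials, of degree at
most $s$, whose span contains $P_{l,z}$ for every $z\in Z_l$. The coefficients are
bounded by $d^C$. Indeed, $P_{l,z}$ is a sum of at most $L+1$ polynomials. Each arises
from Taylor polynomials of $f$ by at most $s+1$ sampling or cancellation operations,
and each operation multiplies the sum of the absolute coefficients by at most $Cd^s$.

\medskip\noindent\textbf{Step 4: A random network.}
Independently of the draws, take the pair $(\psi,\zeta)$ of Lemma \ref{lem:hash} with
$Z=Z_0$ and $t=12t_0\ge1/K$. Here $q\le C\ell$. Label the points of $Z_l$ by binary
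words of length $q_l=\lceil\log_2(2^{-l}K)\rceil+1$. We compose four networks, and use
$d\le N$ extra neurons per layer to carry $x$ forward.
\begin{enumerate}[1.]
\item The network $\psi$. Its width and depth are at most $C\ell$.
\item A table that sends $y\in\{0,1\}^q$ to the labels of the chain of $\zeta(y)$. It
has $2^q\le CK$ entries of at most $C\ell^2$ bits. By Lemma \ref{lem:table}, width
$C\ell^2N$ and depth $CM$ suffice.
\item For each $l\le L$, in parallel, a table that sends the label of $z\in Z_l$ to the
coefficients of $P_{l,z}$, each rounded to $C\ell$ bits. It has $2^{q_l}\le4K2^{-l}$
entries of at most $C\ell2^l\le C\ell N$ bits. By Lemma \ref{lem:table}, width $C\ell N$
and depth $CM$ suffice for each $l$.
\item A network that multiplies each coefficient by its monomial in $x$ and adds the
results. There are at most $C2^L\le CN$ products, each of at most $s+1$ factors bounded
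by $d^C$. By Lemma \ref{lem:prod}, width $CN$ and depth $C\ell$ suffice.
\end{enumerate}
The constants in items 3 and 4 are chosen so that rounding and multiplication cause a
total error of at most $K^{-\beta}\le\cE(K)$. The resulting random network $g$ has
width at most $C\ell^2N$ and depth at most $C(M+\ell)$.

Fix $x\in\cM_\rho$. With probability at least $13/16$, the vector $\psi(x)$ is binary
and $z_0=\zeta(\psi(x))$ satisfies $\|x-z_0\|\le\lambda t_0$ with $\lambda=192q^{3/2}$.
Condition on such a pair $(\psi,\zeta)$, and apply Chebyshev's inequality to
(\ref{poly}) with failure probability $1/16$. This gives
\begin{equation}\label{threequarters}
\mathbb P\{|g(x)-f(x)|>\epsilon\}\le1/4,\qquad \epsilon=C\ell^{1+3\beta/2}\cE(K).
\end{equation}

\medskip\noindent\textbf{Step 5: Taking a median.}
Let $k\le C\ell$ be odd with $e^{-k/8}\le K^{-2\beta}$. Let $\phi$ be the median of $k$
independent copies of $g$, truncated to $[-1,1]$. Odd--even transposition sorting
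computes the median by $k$ rounds of pairwise maxima and minima, hence with width at
most $4k$ and depth $k$. So $\phi$ has width at most $CN\ell^3$ and depth at most
$C(M+\ell)$. By (\ref{threequarters}) and Hoeffding's inequality,
$\mathbb P\{|\phi(x)-f(x)|>\epsilon\}\le e^{-k/8}$ for every $x\in\cM_\rho$. Fubini's
theorem gives
\[
\E\|\phi-f\|_{L^2(\nu)}^2\le\epsilon^2+4K^{-2\beta}\le\epsilon^2+4\cE(K)^2 .
\]
Some realization of $\phi$ satisfies the same bound. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{pf:upper}

The prediction error is at most $4\cB^2$, so we may assume $N^2M^2\le n$. Then
$\ell\le\log n$. Since $\cW\ge d$, we have $\cS\cD\log\cS\le CN^2M^2\ell^9$. The first
bound now follows from Lemma \ref{lem:oracle} and Theorem \ref{thm:apx}. For
(\ref{mainupper}), use $\cE(N^2M^2)^2\le\cE(K_n)^2=K_n/n$. \qed

\subsection{Proof of Lemma \ref{lem:shatter}}\label{pf:shatter}

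We use the following criterion. If $F$ is smooth on $\R^d$ and $H>0$, then
\begin{equation}\label{crit}
\|\partial^\alpha F\|_\infty\le H^{-|\alpha|}\ \ (|\alpha|\le s+1)
\quad\Longrightarrow\quad
\tfrac12\,(1\wedge d^{-r/2}H^\beta)\,F\in\cH^\beta(1).
\end{equation}
Indeed, $1\wedge H^\beta\le H^i$ for $0\le i\le s$. Also, for $|\alpha|=s$,
\[
|\partial^\alpha F(x)-\partial^\alpha F(y)|\le
H^{-s}\min\{2,\sqrt d\,\|x-y\|/H\}\le2d^{r/2}H^{-\beta}\|x-y\|^r .
\]

Let $x^*=(1/2,\dots,1/2)$. Given $q$ disjoint blocks of $b$ coordinates each, let
$U:\R^q\to\R^d$ be the isometry whose columns are the indicator vectors of the blocks
divided by $\sqrt b$. Fix a smooth $\varphi:\R\to[0,1]$ supported in $(-1/2,1/2)$ with
$\varphi(0)=1$. For $\delta>0$ and $u\in\delta\Z^q$, put
\[
\varphi_u(x)=\prod_{i=1}^q\varphi\big(\{(U^\top(x-x^*))_i-u_i\}/\delta\big).
\]
These functions have disjoint supports. Each coordinate of $x$ enters at most one
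factor, so
\begin{equation}\label{bump}
\|\partial^\alpha\varphi_u\|_\infty\le CH^{-|\alpha|}\quad(|\alpha|\le s+1),
\qquad H=\delta\sqrt b,
\end{equation}
with $C$ independent of $q$ and $d$.

\medskip\noindent\textbf{Step 1: The term $\cE_0$.}
Take $q=\min\{d,\,m+1+\lceil\log_2K\rceil\}$ and $b=\lfloor d/q\rfloor\ge d/(2q)$. Let
$\gamma=c_0/\sqrt q$ with a small $c_0=c_0(m)$, and let $\delta=\gamma h_0$. Set
\[
\Gamma=\delta\Z^q\cap\big([0,\gamma R]^m\times[0,\gamma\rho]^{q-m}\big),
\qquad\cX=x^*+U\Gamma .
\]
We claim that $|\cX|=(\lfloor R/h_0\rfloor+1)^m(\lfloor\rho/h_0\rfloor+1)^{q-m}\ge K$.
This is clear if $h_0=RK^{-1/m}$. Otherwise $h_0\le\rho$ and
$(R/h_0)^m(\rho/h_0)^{d-m}=K$. This proves the claim if $q=d$. If $q<d$, then
$|\cX|\ge2^{q-m}\ge K$.

Fix a smooth closed hypersurface $\cM^\circ\subset\R^{m+1}$ that contains
$[0,1]^m\times\{0\}$. View it as a subset of $\R^q$, and put
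$\cM=x^*+\gamma R\,U\cM^\circ$. We have $\gamma R/\sqrt b\le\sqrt2\,c_0$ because
$R\le\sqrt d$. So for small $c_0$, both $\cM$ and $\cX$ lie in $(0,1)^d$, and $\cM$
satisfies the covering condition. Each point of $\cX$ is within
$\gamma\rho\sqrt q\le\rho$ of $\cM$.

The function $F=\sum_{u\in\Gamma}\omega(x^*+Uu)\,\varphi_u$ equals $\omega$ on $\cX$.
Here $H\ge c\sqrt d\,h_0/q$. By (\ref{crit}) and (\ref{bump}), $\varepsilon F$ belongs
to $\cH^\beta(1)$ whenever $0\le\varepsilon\le cq^{-\beta}\{\cE_0(K)\wedge1\}$. Since
$q\le C\log3K$ and $\beta\le s+1$, the lemma follows whenever $\cE(K)\le C\cE_0(K)$.
This includes the case $J=0$, with the stated form of $\cM$.

\medskip\noindent\textbf{Step 2: The points for the term $\cE_j$.}
By Lemma \ref{lem:basic}(c), it remains to treat $\cE(K)=\cE_j(K)$ with $1\le j\le J$.
Two cases reduce to Step 1. If $d<m+s$, then $\cE\le C\cE_0$ by Lemma
\ref{lem:basic}(c). If $R(d^j/K)^{1/m}<\rho$, then $h_i=d^{\,i/d}h_0\le2^ih_0$ for
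$i\le j$, and again $\cE\le C\cE_0$.

We therefore assume $d\ge m+s$ and $h_j=R(d^j/K)^{1/m}\ge\rho$. The hypothesis on $K$
gives $d\le K$ and
\begin{equation}\label{small}
d^{s/2}h_j^\beta=(K_*d^j/K)^{\beta/m}\le1,\qquad\text{so that }h_j\le1\le R .
\end{equation}
Choose $m+j$ disjoint blocks of size $b=\lfloor d/(m+j)\rfloor\ge cd$. Form $U$ from the
first $m$ of them, and call the others $S_0,\dots,S_{j-1}$. Let
$\gamma=\gamma(\beta,m)>0$ be small, $\delta=\gamma h_j$ and
$\Gamma=\delta\Z^m\cap[0,\gamma R]^m$. Let $e_1,\dots,e_d$ be the standard basis of
$\R^d$. For $0\le i\le j$ put
\[
\cX_i=\Big\{x^*+Uu+\gamma\sum_{l=i}^{j-1}h_l\,e_{a_l}:\ u\in\Gamma,\ a_l\in S_l\Big\}.
\]
For small $\gamma$ these sets lie in $(0,1)^d$. Take $\cX=\cX_0$, and index its points
by $(u,a)$ with $a\in S_0\times\dots\times S_{j-1}$. Then $|\cX|\ge(R/h_j)^mb^j\ge cK$.

\medskip\noindent\textbf{Step 3: The manifold.}
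Let $i_0\le j$ be the least index with $R(d^{\,i_0}/K)^{1/m}\ge\rho$. Then $h_l<\rho$
for $l<i_0$. So each point of $\cX$ is within $\gamma s\rho\le\rho$ of $\cX_{i_0}$. For
$i_0\le i\le j$ we have $h_i=R(d^{\,i}/K)^{1/m}$, and hence
\[
|\cX_i|\le(2R/h_j)^md^{\,j-i}=(2R/h_i)^m .
\]
Assume $\gamma(2s+\sqrt m)\le1/2$. We show that, for $0<t\le R$, the set $\cX_{i_0}$ is
covered by at most $(R/t)^m$ balls of radius $t/2$.

If $t\le h_j/2$, let $i\ge i_0$ be the least index with $t\le h_i/2$. Then
$|\cX_i|\le(R/t)^m$. Either $i=i_0$, or each point of $\cX_{i_0}$ is within
$\gamma sh_{i-1}\le2\gamma st\le t/2$ of $\cX_i$. If $t>h_j/2$, each point of $\cX_{i_0}$
is within $2\gamma st$ of the cube $x^*+U[0,\gamma R]^m$. This cube splits into
$\lfloor R/t\rfloor^m$ cubes of side at most $2\gamma t$, and their centers give the cover.

Through each point of $\cX_{i_0}$ pass a round $m$-sphere of diameter $\delta'$, and let
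$\cM$ be the union of these spheres. For small $\delta'$ they are disjoint and lie in
$(0,1)^d$. For $t\ge2\delta'$, the covering condition follows from the last paragraph.
For $t<2\delta'$, the set $\cM$ is covered by $|\cX_{i_0}|(C\delta'/t)^m$ balls of radius
$t$, which is at most $(R/t)^m$ once $\delta'$ is small. Finally, $\cX\subset\cM_\rho$.

\medskip\noindent\textbf{Step 4: The functions.}
Let $H=\gamma h_j\sqrt b$, as in (\ref{bump}). For $u\in\Gamma$ define the multilinear
polynomial
\[
P_u(y)=\sum_{a\in S_0\times\dots\times S_{j-1}}\omega(u,a)\,y_{a_0}\cdots y_{a_{j-1}} .
\]
Let $x$ be the point indexed by $(u,a)$, and let $y=(x-x^*)/H$. In the block $S_l$, the
vector $y$ has a single nonzero entry, equal to $\gamma h_l/H\le1$. Each
$\partial^\alpha P_u(y)$ therefore has at most one nonzero term, and
\[
|\partial^\alpha P_u(y)|\le1\ \text{ for all }\alpha,\qquad
P_u(y)=\omega(u,a)\prod_{l<j}(\gamma h_l/H).
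\]
Let $G_u$ be the function that Lemma \ref{lem:cut} associates with $P_u$, and set
\[
F(x)=\sum_{u\in\Gamma}\varphi_u(x)\,G_u\big((x-x^*)/H\big).
\]
Then $F=\omega\prod_{l<j}(\gamma h_l/H)$ on $\cX$. By (\ref{bump}) and Leibniz's rule,
$\|\partial^\alpha F\|_\infty\le C(\log3d)^{s+2}H^{-|\alpha|}$ for $|\alpha|\le s+1$. By
(\ref{small}), $d^{-r/2}H^\beta\le1$. Criterion (\ref{crit}) now gives a multiple of $F$
in $\cH^\beta(1)$ whose values on $\cX$ are $\omega$ times
\[
c(\log3d)^{-s-2}\,d^{-r/2}H^{\beta-j}\prod_{l<j}(\gamma h_l)
\ \ge\ c(\log3K)^{-s-2}\,\cE_j(K).
\]
Scaling this function down, if necessary, completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Since $\cE(K)^2\ge\cE_0(K)^2\ge(K_*/K)^{2\beta/m}$, we have
\begin{equation}\label{Kn}
K_n\ge K_*\,(n/K_*)^{m/(2\beta+m)}\ge n^{m/(2\beta+m)} .
\end{equation}
So $K=K_n\wedge n$ satisfies the hypothesis of Lemma \ref{lem:shatter}. Moreover
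$\cE(K)^2\wedge1=\Psi_n\wedge1=K/n$. Take $\cM,\cX,f_\omega,\varepsilon$ from that lemma,
and put $k=|\cX|$. After decreasing the constant in $\varepsilon$, we may assume
$\varepsilon^2\le k/(10n)$.

There are finitely many $f_\omega$, and they are continuous. Hence the points $x\in\cX$
have disjoint neighborhoods $V_x$ in $\cM_\rho$ on which
$|f_\omega-\varepsilon\omega(x)|\le\varepsilon/(2\sqrt k)$ for all $\omega$. Let $\nu$ give
mass $1/k$ to each $V_x$. If $\rho>0$, each $V_x$ has positive Lebesgue measure, so $\nu$
can be chosen absolutely continuous.

If $\omega$ and $\omega'$ differ at one point, then
$\|f_\omega-f_{\omega'}\|^2_{L^2(\nu)}\le10\varepsilon^2/k\le1/n$. The two laws of the
sample then have Kullback--Leibler divergence at most $1/2$, and so total variation
distance at most $1/2$. Given an estimator $\tilde f_n$, let $\tilde\omega(x)$ be the sign
of its $\nu$-average over $V_x$. Assouad's lemma \citep[Theorem 2.12]{tsybakov} gives an
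$\omega$ under which $\tilde\omega$ has at least $k/4$ wrong signs in expectation. By
Jensen's inequality, each wrong sign contributes at least $\varepsilon^2/(4k)$ to
$\|\tilde f_n-f_\omega\|_{L^2(\nu)}^2$. The prediction error is thus at least
$\varepsilon^2/16\ge c(\log n)^{-2s-4}(\Psi_n\wedge1)$. \qed

\subsection{Proof of Theorem \ref{thm:apxlower}}

By \citet{bartlett19}, the signs of these networks form a class of VC dimension at most
$v=\lceil C\cW^2\cD^2\log(\cW\cD)\rceil$. Apply Lemma \ref{lem:shatter} with $K=C'v$, where
$C'$ is so large that $K\ge\cW^2\cD^2$ and $k=|\cX|\ge100v$. Let $\nu$ be uniform on $\cX$.

By Sauer's lemma, the networks produce at most $(ek/v)^v<e^{k/8}$ sign vectors on $\cX$. By
Hoeffding's inequality, a Hamming ball of radius $k/4$ has at most $2^ke^{-k/8}$ elements.
So some $\omega$ differs from each of these sign vectors in more than $k/4$ places. Then
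$\|\phi-f_\omega\|_{L^2(\nu)}\ge\varepsilon/2$ for every network $\phi$. Lemma
\ref{lem:basic}(b) gives $\cE(K)\ge c\{\log(\cW\cD)\}^{-\beta}\cE(\cW^2\cD^2)$, and the
result follows. \qed

\subsection{Proofs of Corollaries \ref{cor:minimax} and \ref{cor:explicit}}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
Let $n\ge d^{\,b_0}$. Since $K_*\le d^m$ and $J\le s$, Theorem \ref{thm:lower} applies. By
(\ref{Kn}), $K_n\ge d^{\,2(s\vee1)}$, so the second term in (\ref{mainupper}) is at most
$\Psi_n$. Together with the trivial bound $4$ on the prediction error, this gives the upper
bound.

Now let $\beta>1$ and $m\ge4\beta$. Then $J=0$, so Theorem \ref{thm:lower} holds for all
$n$. Also $d^{2s}\le K_*$, and (\ref{Kn}) gives
$1\wedge(d^{2s}/n)\le(K_*/n)^{2\beta/(2\beta+m)}\le\Psi_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
(a) If $RK^{-1/m}\ge\rho$, Lemma \ref{lem:basic}(c) gives
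$\cE(K)^2=d^{\kappa/m}(R^m/K)^{2\beta/m}$. The number $K^0=n\Psi_n^0$ satisfies
$R(K^0)^{-1/m}=\rho_n$ and $d^{\kappa/m}(R^m/K^0)^{2\beta/m}=\Psi^0_n$. Hence $K_n=K^0$
whenever $\rho\le\rho_n$.

(b) Compare with the case $\rho=0$, at $K=K^0$. No $h_i$ decreases, and $h_0$ is multiplied
by $(\rho/\rho_n)^{1-m/d}\ge(\rho/\rho_n)^{1/(m+1)}$. Each $\cE_j$ contains $h_0$ to a power
of at least $\beta\wedge1$. So $\cE(K^0)^2\ge A\Psi_n^0$ with
$A=(\rho/\rho_n)^{2(\beta\wedge1)/(m+1)}$. Put $\theta=\Psi_n/\Psi_n^0=K_n/K^0\ge1$. Lemma
\ref{lem:basic}(b) gives $\theta\ge\theta^{-2\beta/m}A$, which proves (b).

(c) The solution of $K=n\cE_0(K)^2$ is $n\bar\Psi_n$. By Lemma \ref{lem:basic}(c),
$\cE_0^2\le\cE^2\le d^{\kappa/m-s}\cE_0^2$. The first inequality gives $K_n\ge n\bar\Psi_n$.
The second then gives $\Psi_n\le d^{\kappa/m-s}\cE_0(K_n)^2\le d^{\kappa/m-s}\bar\Psi_n$.
\end{proof}

\section{Supporting Lemmas}

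The first lemma locates a point in a finite set. It uses the quantizer of \citet{boufounos}.

\begin{lemma}\label{lem:hash}
Let $K\ge d$, $t\ge1/K$ and $q=\lceil\log_2K\rceil+6$. Let $Z\subset[0,1]^d$ with
$1\le|Z|\le K$. There is a random pair $(\psi,\zeta)$, where $\psi:\R^d\to\R^q$ is a ReLU
network of width $2q$ and depth at most $Cq$, and $\zeta$ maps $\{0,1\}^q$ to $Z$, with the
following property. For each $x\in[0,1]^d$ with $\dist(x,Z)\le t$, with probability at least
$13/16$,
\[
\psi(x)\in\{0,1\}^q\quad\text{and}\quad\|x-\zeta(\psi(x))\|\le16q^{3/2}t .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $w=16qt$. For $i\le q$ take $g_i\sim N(0,I_d)$ and $u_i$ uniform on $[0,1]$, all
independent. Put $\theta_i(x)=\langle g_i,x\rangle/w+u_i$ and
$\pi_i(x)=\lfloor\theta_i(x)\rfloor\bmod2$. Order $Z$, and let $\zeta(y)$ be the first
$z\in Z$ with $\pi(z)=y$, or the first point of $Z$ if there is none.

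Given $g_i$, and writing $\xi=\langle g_i,x-z\rangle/w$, the probability that
$\pi_i(x)=\pi_i(z)$ is
\[
1-\dist(\xi,2\Z)=\frac12+\frac4{\pi^2}\sum_{k\ge1\text{ odd}}\frac{\cos(\pi k\xi)}{k^2}.
\]
Let $z$ be a point of $Z$ nearest to $x$. The left side shows that $\pi(x)\ne\pi(z)$ has
probability at most $qt/w=1/16$. If instead $\|x-z\|>w\sqrt q$, then
$\E\cos(\pi k\xi)\le e^{-\pi^2q/2}\le1/q$. The right side shows that $\pi(x)=\pi(z)$ then has
probability at most $2^{-q}(1+1/q)^q\le1/(16K)$. By a union bound,
$\|x-\zeta(\pi(x))\|\le w\sqrt q$ with probability at least $7/8$.

It remains to compute $\pi(x)$ by a network. Let $b=\lceil\log_2(32qK^2)\rceil$. Since
$\E|\theta_i(x)-1/2|\le K^2$, Markov's inequality shows that $|\theta_i(x)-1/2|\le2^b$ for all
$i$, except with probability $1/32$. Start from $y=|\theta_i(x)-1/2|$, and apply
$y\mapsto2^k-|y-2^k|$ for $k=b-1,\dots,0$. Each map uses two neurons, sends $[0,2^{k+1}]$ to
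$[0,2^k]$, and preserves the distance to $2\Z$. The result is $y=\dist(\theta_i(x)-1/2,2\Z)$.

This number equals $1/2+\dist(\theta_i(x),\Z)$ if $\pi_i(x)=1$, and $1/2-\dist(\theta_i(x),\Z)$
otherwise. Put $\psi_i(x)=\sigma(64q(y-1/2))-\sigma(64q(y-1/2)-1)$. Then $\psi_i(x)=\pi_i(x)$
unless $\dist(\theta_i(x),\Z)<1/(64q)$. This happens for some $i$ with probability at most $1/32$.
\end{proof}

The second lemma stores a table with long entries by bit extraction.

\begin{lemma}\label{lem:table}
Let $N,M,k,q$ be positive integers with $k\vee q\le N$ and $k2^q\le N^2M^2$. Every map
$F:\{0,1\}^q\to\{0,1\}^k$ is the restriction of a ReLU network of width at most $CN$ and depth
at most $CM$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Round $N,M,k$ up to powers of two, and double $M$ once more. The hypotheses are preserved. Cut
the input into four words $a,b,c,e$, possibly empty, that take at most $M$, $M$, $N$ and $N/k$
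values respectively. Number the possible values of $b$ as $b_1,b_2,\dots$, and put
\[
\theta_i(a,c,e)=\sum_j2^{-j}F_i(a,b_j,c,e)\in[0,1),\qquad i\le k .
\]
The Hamming distance $\Ham$ to a fixed word is an affine function of the input bits. Nonnegative
quantities pass unchanged through a layer, so the input and all running sums can be carried along.

One layer computes the indicators $1\{c=c'\}=\sigma(1-\Ham(c,c'))$ for all $c'$, and these are
also carried along. Then, for each value $a'$ in turn, one layer computes the at most $N$ numbers
\[
\sigma\Big(\sum_{c'}\theta_i(a',c',e')\,1\{c=c'\}-\Ham(a,a')-\Ham(e,e')\Big),
\]
indexed by $(i,e')$. Such a number equals $\theta_i(a,c,e)$ if $(a',e')=(a,e)$, and it is zero
otherwise. Summing over $a'$ and $e'$ gives $\theta_i(a,c,e)$ for all $i\le k$.

If $\theta\in[0,1)$ is a multiple of $2^{-M}$, its first binary digit is
$\delta=\sigma(2^M(\theta-\frac12)+1)-\sigma(2^M(\theta-\frac12))$. Start from
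$\theta=\theta_i(a,c,e)$. For $j=1,2,\dots$, compute $\delta$, add $\sigma(\delta-\Ham(b,b_j))$ to
the $i$th output, and replace $\theta$ by $2\theta-\delta$. After at most $M$ rounds, the $i$th
output is $F_i(a,b,c,e)$.
\end{proof}

\begin{lemma}[Lemma 4.2 of \citealp{lu}, with $N=2$]\label{lem:prod}
For real $a<b$ and an integer $k\ge1$, there is a ReLU network $\phi$ of width $19$ and depth $k$
with $|\phi(x,y)-xy|\le6(b-a)^22^{-k}$ on $[a,b]^2$.
\end{lemma}

The last lemma truncates a polynomial in $d$ variables at a cost that is only logarithmic in $d$.

\begin{lemma}\label{lem:cut}
Let $P$ be a polynomial of degree at most $s$ on $\R^d$. There is a smooth function $G$ on $\R^d$
such that $G(y)=P(y)$ whenever $\max_\alpha|\partial^\alpha P(y)|\le1$, and
\[
\|\partial^\alpha G\|_\infty\le C(\log3d)^{s+2}\qquad(|\alpha|\le s+1),
\]
where $C$ depends only on $s$.
\end{lemma}

\begin{proof}
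Let $\mathcal A$ be the set of multi-indices of order at most $s$, so that
$|\mathcal A|\le(d+1)^s$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,2]$ and to $0$ on
$[3,\infty)$. Put
\[
S=\frac1{|\mathcal A|}\sum_{\alpha'\in\mathcal A}\cosh(\partial^{\alpha'}P),
\qquad G=P\,\chi(S).
\]
The first claim holds because $\cosh1<2$.

On the open set $\{S>3\}$, the function $G$ vanishes. At a point where $S\le3$, the polynomial $P$
and all its partial derivatives are bounded by $\mu=\log(6|\mathcal A|)$, and $1\le\mu\le C\log3d$.
At such a point, the chain rule and $|\sinh|\le\cosh$ give
\[
|\partial^\alpha\cosh(\partial^{\alpha'}P)|\le C\mu^{|\alpha|}\cosh(\partial^{\alpha'}P),
\qquad|\alpha|\le s+1 .
\]
Averaging over $\alpha'$ yields $|\partial^\alpha S|\le3C\mu^{|\alpha|}$. The chain rule and
Leibniz's rule then give $|\partial^\alpha G|\le C\mu^{|\alpha|+1}$.
\end{proof}

\end{document}
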